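# Optimal rates for the estimation of the lead-lag parameter from non-synchronous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two continuous semi-martingales, one of them delayed by an unknown time $\vartheta$, are observed at non-synchronous random times. For strongly predictable sampling, Hoffmann, Rosenbaum and Yoshida estimated $\vartheta$ to within any error of larger order than the mesh $\Delta_n$. We construct an estimator, free of tuning parameters, whose error is $o_{\mathbb P}(\Delta_n)$ for arbitrary stopping times, and we show that nothing better holds in this generality. When the spot covariance has regularity $\beta\in(0,1]$ and the two meshes are $a\le b$, we determine the minimax rate for all $(a,b,\beta)$. It is $a^{1+\beta}+b^2+\min\{a,b\sqrt a\}$ for predictable sampling. For endogenous sampling, $b\sqrt a$ must be replaced by $b\sqrt{a\log(eb/a)}$. The same estimator attains both rates.

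## 1. Introduction

The delay with which one asset follows another is often comparable to the time between two observations. It is therefore important to know how finely this delay can be measured.

Hoffmann, Rosenbaum and Yoshida [8] modelled the delay as a time shift $\vartheta$ between two semi-martingales. They estimated it by maximizing a shifted version of the Hayashi–Yoshida covariation estimator [7]. Their main theorem gives an error $o_{\mathbb P}(v_n)$, provided that $\Delta_n/v_n\to0$ and that every observation time is known $v_n$ in advance. They left the question of optimality open.

The closest later work is due to Koike [10]. For two Brownian motions with constant correlation, observed synchronously at the times $i/n$, and for a lag of order $o(1/n)$, he showed that the optimal error is $n^{-3/2}$. Other work changes the model: see [5] for lags depending on the frequency, [1] for fractional Brownian motions, [11] for noisy data with time-varying lags, and [12] for point processes. We know of no result that goes below the mesh in the general model of [8].

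### 1.1. Motivation

(1) We first ask what can be achieved with no hypothesis beyond those of [8]. The answer is $o_{\mathbb P}(\Delta_n)$, and strong predictability can be dropped.

(2) A quantitative rate requires some regularity of the spot covariance. With regularity $\beta$ and comparable meshes, the optimal error is $\Delta_n^{1+\min(\beta,1/2)}$. Koike's exponent $3/2$ thus extends to stochastic volatility, to arbitrary stopping times and to lags of any size.

(3) One asset is often traded much more frequently than the other. We obtain the optimal rate for every ratio of the two meshes. It ranges from $\Delta_n^{3/2}$ to $\Delta_n^2$ when $\beta\ge1/2$.

(4) Observation times may depend on the prices. This costs nothing when the meshes are comparable. Otherwise it can cost a logarithmic factor, which we identify.

### 1.2. Organization of the paper

Section 2 describes the model. Section 3 contains the sampling assumptions, the estimator, the results and a discussion. The upper bounds are proved in Section 4 and the minimax lower bounds in Section 5. The Appendix contains the proofs of two complementary propositions and of the technical lemmas.

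## 2. The lead-lag model

We fix a horizon $T>0$ and a bound $\delta>0$ on $|\vartheta|$. For a process $Z$, we write $Z(u,v)=Z_v-Z_u$.

### 2.1. The Bachelier model

Let $W,W'$ be independent two-sided Brownian motions, and let $\varrho$ be a deterministic function with values in $(-1,1)$. For $t\in[0,T]$, set
$$X_t=W_t,\qquad Y_t=\int_{-\vartheta}^{t-\vartheta}\Big(\varrho_s\,dW_s+\sqrt{1-\varrho_s^2}\,dW'_s\Big).\tag{1}$$
Each component is a Brownian motion, and
$$\mathbb E\big[X(s,s')Y(t,t')\big]=\int_{(s,s']\cap(t-\vartheta,t'-\vartheta]}\varrho_u\,du.\tag{2}$$
If $\varrho$ is constant and the two intervals overlap partially, (2) is affine in $\vartheta$. It therefore carries information below the mesh. On the other hand, oscillations of $\varrho$ at the scale of the mesh can imitate a change of $\vartheta$. Both effects appear in our rates.

### 2.2. Lead-lag between two semi-martingales

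We take $X_0=Y_0=0$ and extend $X,Y$ to $\mathbb R$ by keeping them constant before $0$ and after $T$. Put $\widetilde Y_t=Y_{t+\vartheta}$. The filtration $\mathbb F=(\mathcal F_t)_{t\in\mathbb R}$ satisfies the usual conditions.

**Assumption A.** For some $\vartheta\in(-\delta,\delta)$, we have $X=M+A$ and $\widetilde Y=N+B$. Here $M,N$ are continuous $\mathbb F$-local martingales whose quadratic variations have locally bounded densities, and $A,B$ are continuous adapted processes of finite variation.

This is the model of [8], whose horizon $T+\delta$ is our $T$. The proof given there also uses the continuity of the drifts. We set
$$c_t=\frac{d\langle M,N\rangle_t}{dt},\qquad \mathcal A=\Big\{\int c_t^2\,dt>0\Big\}.$$
The event $\mathcal A$ contains the event of non-zero terminal covariation used in [8].

**Definition 1.** Let $\beta\in(0,1]$ and $L\ge1$. A model satisfying Assumption A belongs to $\mathcal P(\beta,L)$ if the following two conditions hold.

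- The processes $\langle M\rangle,\langle N\rangle,A,B$ are $L$-Lipschitz.
- We have $c=c^*1_D$, where $D$ is a random interval, $c^*$ is progressive, $|c^*|\le L$, and
$$\mathbb E\big[|c^*_{\rho'}-c^*_\rho|^2\big]^{1/2}\le Lh^\beta$$
for all $h>0$ and all bounded stopping times $\rho\le\rho'\le\rho+h$.

**Assumption C($\beta$).** With probability arbitrarily close to one, $(X,Y)$ coincides with a model in some $\mathcal P(\beta,L)$ having the same filtration and the same lag.

Suppose that the drifts have locally bounded derivatives. By stopping, C($1/2$) holds if, on $[0,T]\cap[-\vartheta,T-\vartheta]$, the process $c$ is a continuous Itô process with locally bounded coefficients. Likewise, C($\beta$) holds if $c$ has $\beta$-Hölder paths there.

## 3. Main results

### 3.1. The statistical model

We observe $X$ on a finite random set $\mathcal T^X_n$ and $Y$ on a finite random set $\mathcal T^Y_n$. Both are subsets of $[0,T]$ containing $0$ and $T$. Their largest gaps are $\Delta^X_n$ and $\Delta^Y_n$, and
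$$\Delta_n=\max(\Delta^X_n,\Delta^Y_n),\qquad \underline\Delta_n=\min(\Delta^X_n,\Delta^Y_n).$$

**Assumption B.**

- B1. The successive points of $\mathcal T^X_n$ and of $\mathcal T^Y_n-\vartheta$ are $\mathbb F$-stopping times.
- B2. $\Delta_n\to0$ in probability.

We sometimes add the following predictability condition.

**Assumption P.** The times in B1 are stopping times of $(\mathcal F_{t-v_n})_t$, where $v_n>0$ is deterministic and $\underline\Delta_n/v_n\to0$ in probability.

The sampling assumptions of [8] imply B and P. Assumption P also covers times that are independent of the prices, after an initial enlargement of the filtration.

Since $X$ and $Y$ are known outside $(0,T)$, we count every time outside $(0,T)$ as an observation time. We write $\lceil x\rceil_X$ for the first observation time of $X$ that is at least $x$, and $\lfloor x\rfloor_X$ for the last one that is at most $x$. We define $\lceil x\rceil_Y$ in the same way. The waiting times after a stopping time $\rho$ are
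$$R^X_\rho=\lceil\rho\rceil_X-\rho,\qquad R^Y_\rho=\lceil\rho+\vartheta\rceil_Y-\vartheta-\rho.$$

### 3.2. The estimation procedure

#### Preliminaries

Consider (1) with constant $\varrho$ and deterministic times. Let $\tau$ be an observation time of $Y$, and let $s_0\le\tau-\vartheta\le s_1$ be observation times of $X$. For $\tau'$ large enough, $X(s_0,s_1)Y(\tau,\tau')$ has mean $\varrho(s_1-\tau+\vartheta)$. Given a trial value $\theta$, we can use the next increment of $X$ to estimate $\varrho(s_1-\tau+\theta)$. The difference has mean $\varrho(\vartheta-\theta)$.

This requires dividing the next increment by its duration. For endogenous times the duration is correlated with the increment, and the division creates a bias. We therefore divide by a nominal duration, fixed in advance, and correct the resulting error on the following increments.

#### Construction of the estimator

Suppose that $\Delta_n^X\le\Delta_n^Y$. Otherwise, exchange $X$ and $Y$ and change the sign of the result.

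A number is *dyadic* if it is an integer power of $2$. Let $\hat a$ and $\hat b$ be the smallest dyadic numbers not less than $2\Delta_n^X$ and $2\Delta_n^Y$. If $\hat b\ge1$, we set $\widehat\vartheta_n=0$.

Our statistics are functions of $r\in[0,T]$, measured by $\|F\|_*=\int_0^T|F(r)|\,dr$. Inside integrals over $t$, we write $\tau=\lceil t\rceil_Y$.

*Step 1: the pilot.* With $b=\hat b$, let $\theta_{b}$ be the smallest maximizer of $\|U_\theta\|_*$ over $\theta\in b\mathbb Z\cap[-\delta,\delta]$, where
$$U_\theta(r)=\frac1b\int_0^r X\big(\lceil t-\theta-2b\rceil_X,\lceil t-\theta+3b\rceil_X\big)\,Y\big(\tau,\lceil t+b\rceil_Y\big)\,dt.$$

*Step 2: refinement.* Take successively $w=\hat b/2,\hat b/4,\dots,\hat a$. There is nothing to do if $\hat a=\hat b$. For a candidate $\theta$, set
$$\xi_t=X\big(\lceil\tau-\theta\rceil_X,\lceil\tau-\theta+w\rceil_X\big),\qquad Q=\int_0^T\xi_t^2\,dt,$$
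$$V(r)=\int_0^r\xi_t\,Y\big(\tau,\lceil\tau+19w\rceil_Y\big)\,dt.$$
With $\lambda=\sqrt w/\hat b$, we *accept* $\theta$ if
$$Q\le w\lambda^{1/2}\quad\text{and}\quad\|V\|_*\ge w\lambda^{-1/2}.$$
Let $\theta_w$ be the largest accepted $\theta\in w\mathbb Z$ with $|\theta-\theta_{2w}|\le9w$. If there is none, set $\theta_w=\theta_{2w}$.

*Step 3: interpolation.* Given $\theta$ and $w>0$, put $\theta^\pm=\theta\pm4w$. For each $t$, define the times
$$s_0=\lfloor\tau-\theta^+\rfloor_X,\qquad s_1=\lceil\tau-\theta^-\rceil_X,\qquad s_{m+1}=\lceil s_m+w\rceil_X\quad(m\ge1),$$
and $\tau_m=\lceil s_{m+1}+\theta^+\rceil_Y$ for $m\ge0$. Define the weights
$$\phi^\pm_0=1,\qquad \phi^\pm_1=-\frac{s_1-\tau+\theta^\pm}{w},\qquad \phi^\pm_{m+1}=-\phi_m^\pm\,\frac{s_{m+1}-s_m-w}{w}\quad(m\ge1).\tag{3}$$
They vanish for large $m$, because all times after $T$ are observation times. Set
$$G^\pm(r)=\int_0^r\sum_{m\ge0}\phi_m^\pm\,X(s_m,s_{m+1})\,Y(\tau,\tau_m)\,dt,$$
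$$\mathcal I(\theta,w)=\theta^-+8w\,\frac{\|G^-\|_*}{\|G^-\|_*+\|G^+\|_*},$$
with the convention $0/0=1/2$.

We interpolate at both scales:
$$\check\vartheta=\mathcal I(\theta_{\hat b},\hat b),\qquad \bar\vartheta=\mathcal I(\theta_{\hat a},\hat a).$$
The estimator $\widehat\vartheta_n$ is the point nearest to $\bar\vartheta$ in the closed interval with centre $\check\vartheta$ and radius $\hat b/|\log\hat b|$.

### 3.3. Convergence results

**Theorem 1.** *Under Assumptions A and B,*
$$\Delta_n^{-1}(\widehat\vartheta_n-\vartheta)\to0$$
*in probability on the event $\mathcal A$.*

Without further regularity, this cannot be improved.

**Proposition 1.** *Let both processes be observed at the multiples of $\Delta_n=T2^{-n}$. For every sequence of estimators $\vartheta_n^*$ and every sequence $\varepsilon_n\to0$, there is a model* (1) *with $1/4\le\varrho\le3/4$ and $\mathbb P(\mathcal A)=1$ such that*
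$$\limsup_n\mathbb P\big(|\vartheta_n^*-\vartheta|>\varepsilon_n\Delta_n\big)\ge1/3.$$

For $0<a\le b$, define
$$\psi_0(a,b)=a^{1+\beta}+b^2+\min\{a,\,b\sqrt a\},$$
$$\psi(a,b)=a^{1+\beta}+b^2+\min\big\{a,\,b\sqrt{a\log(eb/a)}\big\}.$$

**Theorem 2.** *Work under Assumptions A, B and C($\beta$). Suppose that $\underline\Delta_n=O_{\mathbb P}(a_n)$ and $\Delta_n=O_{\mathbb P}(b_n)$, for deterministic $0<a_n\le b_n\to0$. Then, on $\mathcal A$,*
$$\widehat\vartheta_n-\vartheta=O_{\mathbb P}\big(\psi(a_n,b_n)\big).$$
*If Assumption P also holds, $\psi$ can be replaced by $\psi_0$.*

Both rates are minimax. Fix $\beta$, $L$ and $0<\kappa\le T/8$. Let $\mathcal M(a,b)$ be the class of pairs formed by:

- a model in $\mathcal P(\beta,L)$ with $\int c^2\ge\kappa$ almost surely;
- a sampling scheme satisfying B1, with $\Delta^X\le a$ and $\Delta^Y\le b$.

Let $\mathcal M_0(a,b)$ be the subclass with deterministic observation times.

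**Theorem 3.** (i) *For every $\eta>0$ there are $K,b_0>0$ such that, for all $0<a\le b\le b_0$,*
$$\sup_{\mathcal M(a,b)}\mathbb P\big(|\widehat\vartheta-\vartheta|>K\psi(a,b)\big)\le\eta.$$

(ii) *There are $k,b_0>0$ such that, for all $0<a\le b\le b_0$ and every estimator $\vartheta^*$,*
$$\sup_{\mathcal M(a,b)}\mathbb P\big(|\vartheta^*-\vartheta|\ge k\psi(a,b)\big)\ge1/4.$$

*Both statements also hold with $(\mathcal M_0,\psi_0)$ in place of $(\mathcal M,\psi)$.*

For Poisson times, the largest gap exceeds the typical gap by a logarithmic factor. One more interpolation removes this loss.

**Proposition 2.** *Work under Assumptions A, B1 and C($\beta$). Suppose that, for a deterministic sequence $h_n\to0$ and all bounded stopping times $\rho$,*
$$\mathbb E[R^X_\rho\mid\mathcal F_\rho]\le h_n,\qquad \mathbb E[R^Y_\rho\mid\mathcal F_\rho]\le h_n.$$
*Let $w=12h_n$, and let $\theta$ be a point of $w\mathbb Z$ nearest to $\widehat\vartheta_n$. Then, on $\mathcal A$,*
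$$\mathcal I(\theta,w)-\vartheta=O_{\mathbb P}\big(h_n^{1+\min(\beta,1/2)}\big).$$

For independent Poisson sampling with intensities at least $n$, we may take $h_n=1/n$. The error is then $O_{\mathbb P}(n^{-3/2})$ when $\beta\ge1/2$.

### 3.4. Discussion

#### About the rate of convergence

The term $a^{1+\beta}$ comes from the confusion between a shift and an oscillation of $c$. The term $b\sqrt a$ is the statistical error in locating the observation times of $Y$ inside the sampling intervals of $X$. The term $b^2$ remains even if $X$ is observed continuously.

For $\beta\ge1/2$, we have $\psi_0\asymp b\sqrt a$ when $b^2\le a\le b$, and $\psi_0\asymp b^2$ when $a\le b^2$. There is no conflict with Proposition 2 of [8], which concerns the particular estimator studied there.

#### Endogenous sampling

An observation of $Y$ may be triggered by an unusually large move of $X$, selected among about $b/a$ moves. Such a move has size $\sqrt{a\log(b/a)}$ and partly hides the increment that follows it. This is the source of the logarithm. The test on $Q$ in Step 2 prevents it from also affecting the term $b^2$.

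#### Related ideas

Step 1 is a variant of the contrast of [8]. The martingale treatment of products of increments between stopping times goes back to Hayashi and Kusuoka [6]. Interpolating a cross-correlation between sampling points is classical in signal processing [9]. The recursion (3) is an error feedback, of the kind used in sigma-delta quantization [2]. In Section 5.3 we bound a score by integration by parts, in the spirit of Gobet [4].

#### What remains open

We determine rates, but neither limit laws nor efficiency constants. As in [8], jumps and microstructure noise are excluded.

## 4. Proof of the upper bounds

### 4.1. Preliminaries

#### Supplementary assumptions

By stopping, we may assume that $\langle M\rangle$ and $\langle N\rangle$ are $L$-Lipschitz, so that $|c|\le L$. Under C($\beta$), we may assume that the model is in $\mathcal P(\beta,L)$. Exchanging $X$ and $Y$ and shifting the filtration preserves all the assumptions. It is therefore enough to work on $\{\Delta^X\le\Delta^Y\}$.

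We drop the index $n$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$, and the constants in $\lesssim$ depend only on $T,\delta,L,\beta$. We abbreviate the Burkholder–Davis–Gundy inequality as BDG.

For deterministic dyadic $w\le b\le1$, consider the condition
$$(\mathrm H_{w,b})\qquad \Delta^X\le w/2\quad\text{and}\quad\Delta^Y\le b/2\quad\text{almost surely}.$$
It can always be enforced. After each observation of $X$, insert new times at intervals of $w/2$ until the next true observation, and do the same for $Y$ with $b/2$. This preserves B1 and the stopping property in Assumption P. Nothing is inserted on $\{\hat a\le w,\hat b\le b\}$. We may thus assume $(\mathrm H_{w,b})$ whenever we bound a probability on this event.

#### Notation

For $t\in[0,T]$, put $\tilde t=t-\vartheta$ and $\sigma=\tau-\vartheta$. Thus $\sigma\ge\tilde t$ is a stopping time depending on $t$. Set
$$C(r)=\int_0^r c_{\tilde t}\,dt,\qquad \gamma=\inf_\mu\Big\|\int_0^\cdot\mu_tc_{\tilde t}\,dt\Big\|_*,$$
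where the infimum is over measurable $\mu:[0,T]\to[1/2,3/2]$. In particular, $\|C\|_*\ge\gamma$.

Let $\operatorname{osc}(Z,h)$ be the modulus of continuity of $Z$, and let $|Z|_{\rm TV}$ be its total variation. Define
$$\omega(h)=\sup_{|u|\le h}\int|c_{s+u}-c_s|\,ds,$$
$$\epsilon(h)=h+\omega(h)+|A|_{\rm TV}\operatorname{osc}(Y,h)+|B|_{\rm TV}\operatorname{osc}(M,h).$$
Neither $\gamma$ nor $\epsilon$ depends on the sampling scheme. The next two lemmas are proved in the Appendix.

**Lemma 1.** *Almost surely, $\epsilon(h)\downarrow0$ as $h\downarrow0$, and $\gamma>0$ on $\mathcal A$. In $\mathcal P(\beta,L)$, the following also hold.*

(a) *We have $\mathbb E\epsilon(h)\lesssim h^{\beta/3}$ for $h\le1$. Moreover, $\mathbb P(\int c^2\ge\kappa,\ \gamma<\gamma_0)\to0$ as $\gamma_0\to0$, uniformly over the class.*

(b) *If $\rho_t\ge\tilde t$ is a measurable family of bounded stopping times with $\|\rho_t-\tilde t\|_4\le h$, then*
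$$\int_0^T\mathbb P\big([\tilde t,\rho_t]\cap\partial D\ne\emptyset\big)\,dt\lesssim h^{4/5},\qquad \int_0^T\mathbb E|c_{\rho_t}-c_{\tilde t}|\,dt\lesssim h^{\beta/2}.$$

For bounded stopping times $\rho\le\rho'$ and $\varsigma\le\varsigma'$, we decompose
$$X(\rho,\rho')\widetilde Y(\varsigma,\varsigma')=\int_{(\rho,\rho']\cap(\varsigma,\varsigma']}c_s\,ds+\Pi+\Big[A(\rho,\rho')\widetilde Y(\varsigma,\varsigma')+M(\rho,\rho')B(\varsigma,\varsigma')\Big].\tag{4}$$
Here $\Pi$ is $M(\rho,\rho')N(\varsigma,\varsigma')$ minus the integral. We call the three terms the *signal*, the *noise* and the *drift*.

**Lemma 2.** (a) *We have $\mathbb E[\Pi\mid\mathcal F_{\rho\vee\varsigma}]=0$. For $p\in\{4,6\}$,*
$$\|\Pi\|_p\lesssim\|\rho'-\rho\|_p^{1/2}\|\varsigma'-\varsigma\|_p^{1/2}.$$

(b) *Let $x\in\mathbb R$, and let $(\zeta_t)_{t\in[0,T]}$ be a measurable family with $\mathbb E[\zeta_t\mid\mathcal F_{t+x}]=0$. Suppose that $\zeta_t$ is $\mathcal F_{\rho_t}$-measurable for a stopping time $\rho_t\ge t+x$ with $\|\rho_t-t-x\|_4\le h$. Then, for $r\le T$,*
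$$\Big\|\int_0^r\zeta_t\,dt\Big\|_2\lesssim\sqrt h\,\sup_t\|\zeta_t\|_4.$$
*If $\rho_t\le t+x+h$ and $h\le6$, the same bound holds for the $L^4$ norm.*

### 4.2. The pilot contrast

**Proposition 3.** *Under $(\mathrm H_{b,b})$, there is a constant $K_0=K_0(T,\delta,L)$ such that*
$$\mathbb P\big(\gamma>K_0(\epsilon(b)+b^{1/8}),\ |\theta_b-\vartheta|>4b\big)\lesssim b^{1/2}.$$

*Proof.* Apply (4) to the integrand of $U_\theta$. The interval of $X$ contains $(t-\theta-\frac32b,\,t-\theta+3b]$ and is contained in $(t-\theta-2b,\,t-\theta+\frac72b]$. The interval of $\widetilde Y$ is contained in $(\tilde t,\tilde t+\frac32b]$.

If $|\theta-\vartheta|>4b$, the two intervals are disjoint and the signal vanishes. If $|\theta-\vartheta|\le b$, which holds for at least one grid point, the first interval contains the second. The signal part of $U_\theta(r)$ is then
$$\frac1b\int_0^r\big[C(\lceil t+b\rceil_Y)-C(\lceil t\rceil_Y)\big]\,dt=C(r)+O(Lb).$$

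By Fubini's theorem, the drift part is $\lesssim\epsilon(b)$, uniformly in $\theta$ and $r$.

For the noise, use Lemma 2 with $x=\max(-\theta-2b,-\vartheta)$ and $h=6b$. The noise part of $U_\theta(r)$ has $L^4$ norm $\lesssim\sqrt b$. By Minkowski's inequality, so does its $\|\cdot\|_*$ norm. There are $O(1/b)$ grid points, so this norm is at most $b^{1/8}$ for all of them, outside an event of probability $\lesssim b^{-1}b^2b^{-1/2}$. Since $\|C\|_*\ge\gamma$, the result follows. ∎

### 4.3. The refinement tests

**Proposition 4.** *Work in $\mathcal P(\beta,L)$ under $(\mathrm H_{w,b})$, with $w\le b/2$, and use $\lambda=\sqrt w/b$ in the test. Let $\theta$ be deterministic with $|\theta-\vartheta|\le17w$.*

(a) *If $\theta\ge\vartheta+3w/2$, then $\mathbb P(\theta\text{ is accepted})\lesssim\lambda^{-1/4}$.*

(b) *If $\theta\le\vartheta$ and $2\lambda^{-1/2}\le\gamma_0\le1$, then*
$$\mathbb P(\gamma\ge\gamma_0,\ \theta\text{ is rejected})\lesssim\gamma_0^{-1}(\lambda^{-1/2}+b^{\beta/2}).$$

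*Proof.* Put $\sigma'=\lceil\tau+19w\rceil_Y-\vartheta$. Then $\tilde t\le\sigma\le\sigma'\le\tilde t+11b$.

(a) The interval defining $\xi_t$ ends no later than $\sigma$, so $\xi_t$ is $\mathcal F_\sigma$-measurable. The variables $\xi_t,\sigma,\sigma'$ are constant in $t$ on each sampling interval of $Y$. Hence
$$V(r)=\int Z^r_s\,dN_s+\int Z_s^r\,dB_s,\qquad Z^r_s=\int_0^r\xi_t1_{(\sigma,\sigma']}(s)\,dt,$$
where $Z^r$ is a predictable step process.

For fixed $s$, the integrand defining $Z_s^r$ vanishes outside an interval of length $11b$. The Cauchy–Schwarz inequality gives $\int(Z_s^r)^2ds\le(11b)^2Q$. Likewise, the integral against $B$ is $\lesssim b\sqrt Q$.

Let $q=w\lambda^{1/2}$, and stop the integral against $N$ when its bracket exceeds $L(11b)^2q$. This does not change it on $\{Q\le q\}$. Therefore
$$\mathbb E\big[\|V\|_*1_{\{Q\le q\}}\big]\lesssim b\sqrt q=w\lambda^{-3/4}.$$
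Markov's inequality gives (a).

(b) The interval defining $\xi_t$ now has stopping times as endpoints and lies in $[\sigma,\sigma+19w]\subset[\sigma,\sigma']$. Its length is $w\mu_t$ with $\mu_t\in[1/2,3/2]$. Thus $\mathbb EQ\lesssim w$, and $\mathbb P(Q>w\lambda^{1/2})\lesssim\lambda^{-1/2}$.

Write
$$V(r)=w\int_0^r\mu_tc_{\tilde t}\,dt+e(r)$$
and use (4). By Lemma 2, the noise contributes $\lesssim b\sqrt w$ to $\mathbb E\|e\|_*$. The drift contributes $\lesssim w\sqrt b+b\sqrt w$. By Lemma 1(b), replacing $c_s$ by $c_{\tilde t}$ in the signal costs at most
$$T\int_0^{19w}\!\!\int_0^T\mathbb E|c_{\sigma+u}-c_{\tilde t}|\,dt\,du\lesssim wb^{\beta/2}.$$
So $\mathbb E\|e\|_*\lesssim w(\lambda^{-1}+b^{\beta/2})$. On $\{\gamma\ge\gamma_0\}$, the inequality $\|V\|_*<w\lambda^{-1/2}$ forces $\|e\|_*\ge w\gamma_0/2$. Markov's inequality concludes the proof. ∎

### 4.4. The interpolation step

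Fix deterministic $\theta$ and $w\le b\le1$ with $|\theta-\vartheta|\le4w$. We consider three situations, each with a factor $\ell$.

- (S1) Condition $(\mathrm H_{w,b})$ holds. We set $\ell=\log(eb/w)$.
- (S2) Condition $(\mathrm H_{w,b})$ holds and $\sigma-9w$ is a stopping time for each $t$. We set $\ell=1$.
- (S3) We have $w=b$, and both waiting times satisfy $\mathbb E[R_\rho^{12}\mid\mathcal F_\rho]\le(w/2)^{12}$ for all bounded stopping times $\rho$. We set $\ell=1$.

Since $\theta^-\le\vartheta\le\theta^+$, we have $s_0\le\sigma\le s_1$. The time $s_0$ need not be a stopping time, but $s_0$ and $M(s_0,\sigma)$ are $\mathcal F_\sigma$-measurable. The next lemma is proved in the Appendix.

**Lemma 3.** *In each situation, $\|\sigma-s_0\|_8\lesssim w$ and $\|M(s_0,\sigma)\|_8\lesssim\sqrt{w\ell}$.*

**Proposition 5.** (a) *In $\mathcal P(\beta,L)$ and in each situation,*
$$G^\pm=(\vartheta-\theta^\pm)\Gamma+e^\pm,\qquad \Gamma(r)=\int_0^rc_\sigma\,dt,$$
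*where*
$$\mathbb E\|e^\pm\|_*\lesssim w^{1+\beta}+b\sqrt{w\ell},\qquad \mathbb E\|\Gamma-C\|_*\lesssim b^{\beta/2}.$$

(b) *Without Assumption C, under $(\mathrm H_{b,b})$ and for $w=b$, we have $G^\pm=(\vartheta-\theta^\pm)C+e^\pm$, where*
$$\|e^\pm\|_*\lesssim b\,\epsilon(b)+Z,\qquad \mathbb EZ\lesssim b^{3/2}.$$

*Proof.* We omit the sign $\pm$ on the weights.

*Step 1: the weights.* The times $s_m$, for $m\ge1$, and $\sigma_m=\tau_m-\vartheta$, for $m\ge0$, are stopping times, and $\sigma_m\ge s_{m+1}$. For $m\ge1$, the weight $\phi_m$ is $\mathcal F_{s_m}$-measurable, and $s_{m+1}-s_m-w=R^X_{s_m+w}$.

In all three situations, the conditional $L^{12}$ norms of $R^X$ and $R^Y$ are at most $w/2$ and $b/2$. By induction,
$$\|\phi_m\|_{12}\lesssim2^{-m},\qquad\|s_{m+1}-\sigma\|_{12}\lesssim(m+1)w,\qquad\|\sigma_m-\tilde t\|_{12}\lesssim(m+1)b.\tag{5}$$
Under $(\mathrm H_{w,b})$, these bounds hold pathwise.

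Let $g=1$ on $(\sigma,s_1]$, and $g=\phi_m$ on $(s_m,s_{m+1}]$ for $m\ge1$. By (3), we have $\phi_m(s_{m+1}-s_m)=w(\phi_m-\phi_{m+1})$ for $m\ge1$. Summing gives the exact identity
$$\int_\sigma^\infty g(s)\,ds=s_1-\sigma+w\phi_1=\vartheta-\theta^\pm.\tag{6}$$

Split $M(s_0,s_1)$ at $\sigma$. The integrand of $G^\pm$ then equals
$$\int_\sigma^\infty g(s)c_s\,ds+M(s_0,\sigma)N(\sigma,\sigma_0)+\sum_{m\ge0}\phi_m\Pi_m+\sum_{m\ge0}\phi_mD_m.\tag{7}$$
Here $\Pi_m$ is the noise in (4) for the intervals $(s_m\vee\sigma,s_{m+1}]$ and $(\sigma,\sigma_m]$, and
$$D_m=A(s_m,s_{m+1})\widetilde Y(\sigma,\sigma_m)+M(s_m,s_{m+1})B(\sigma,\sigma_m).$$

*Step 2: the martingale terms.* The variables $\phi_m\Pi_m$ and $M(s_0,\sigma)N(\sigma,\sigma_0)$ are centred given $\mathcal F_{\tilde t}$. They are measurable with respect to $\mathcal F_{\sigma_m}$ and $\mathcal F_{\sigma_0}$, respectively. Hölder's inequality, (5), Lemma 2(a) and Lemma 3 give
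$$\|\phi_m\Pi_m\|_4\lesssim2^{-m}(m+1)\sqrt{wb},\qquad \|M(s_0,\sigma)N(\sigma,\sigma_0)\|_4\lesssim\sqrt{w\ell b}.$$
Apply Lemma 2(b) to each term, with $h$ of order $(m+1)b$, and sum over $m$. The second and third terms of (7) contribute $\lesssim b\sqrt{w\ell}$ to $\mathbb E\|e^\pm\|_*$. This step does not use Assumption C.

*Step 3: proof of (a).* By (5), Lemma 3 and BDG,
$$\mathbb E|\phi_mD_m|\lesssim2^{-m}(m+1)^2\big(w\sqrt b+b\sqrt{w\ell}\big).$$
The sum over $m$ is $\lesssim b\sqrt{w\ell}$.

By (6), the first term of (7) is $(\vartheta-\theta^\pm)c_\sigma+\int_\sigma^\infty g(s)(c_s-c_\sigma)\,ds$. Let $E_m$ be the event that $[\tilde t,\sigma_m]$ meets $\partial D$. For $\sigma\le s\le s_{m+1}$,
$$|c_s-c_\sigma|\le|c^*_s-c^*_\sigma|+L1_{E_m}.$$
From (5) and Markov's inequality, for $u>0$,
$$\|g(\sigma+u)\|_2\le\sum_m\|\phi_m\|_4\,\mathbb P(s_{m+1}-\sigma\ge u)^{1/4}\lesssim(1+u/w)^{-3}.$$
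The part involving $c^*$ therefore contributes
$$\lesssim\int_0^\infty(1+u/w)^{-3}u^\beta\,du\lesssim w^{1+\beta}.$$
By Hölder's inequality and Lemma 1(b), the boundary part contributes
$$\lesssim\sum_m2^{-m}(m+1)w\int_0^T\mathbb P(E_m)^{5/6}\,dt\lesssim wb^{2/3}\le b\sqrt w.$$
The bound on $\Gamma-C$ also follows from Lemma 1(b).

*Step 4: proof of (b).* Now $|\phi_m|\lesssim2^{-m}$ pathwise, and all the times in the $m$th term lie within $O((m+1)b)$ of $\tilde t$. We use (6) with $c_{\tilde t}$ in place of $c_\sigma$. The functions $\omega$ and $\operatorname{osc}$ are subadditive, so Fubini's theorem gives
$$\int_0^T\Big(\int_\sigma^\infty|g(s)|\,|c_s-c_{\tilde t}|\,ds+\sum_m|\phi_mD_m|\Big)dt\lesssim\sum_m2^{-m}(m+1)^2\,b\,\epsilon(b).$$
We take for $Z$ the sum of the $\|\cdot\|_*$ norms of the integrated martingale terms, which Step 2 controls with $\ell=1$. ∎

We now convert these expansions into a bound on $\mathcal I$. Suppose that $G^\pm=(\vartheta-\theta^\pm)F+e^\pm$ for some function $F$, and put $e=\|e^-\|_*+\|e^+\|_*$. Then
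$$|\mathcal I(\theta,w)-\vartheta|\le\min\{8w,\ 2e/\|F\|_*\}.\tag{8}$$
The first bound is clear, and it implies the second unless $e<4w\|F\|_*$. In that case, let $x=\vartheta-\theta^-\in[0,8w]$. Write $\|G^-\|_*=x\|F\|_*+d_-$ and $\|G^+\|_*=(8w-x)\|F\|_*+d_+$, so that $|d_-|+|d_+|\le e$. Then (8) follows from
$$\mathcal I(\theta,w)-\vartheta=\frac{(8w-x)d_--xd_+}{8w\|F\|_*+d_-+d_+}.$$

### 4.5. Completion of the proof of Theorem 1

For each dyadic $b$, at most nine points of $b\mathbb Z$ lie within $4b$ of $\vartheta$. For each of them, Proposition 5(b) gives $\mathbb P(Z>b^{5/4})\lesssim b^{1/4}$.

Fix $b_0<1$. Sum these bounds and those of Proposition 3 over dyadic $b\le b_0$, and apply (8). Outside an event of probability $\lesssim b_0^{1/4}$, we obtain
$$|\check\vartheta-\vartheta|\lesssim\hat b\,\frac{\epsilon(b_0)+b_0^{1/4}}{\gamma}\qquad\text{on }\big\{\hat b\le b_0,\ \gamma>K_0(\epsilon(b_0)+b_0^{1/8})\big\}.$$
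Moreover, $\hat b<4\Delta_n$ and $|\widehat\vartheta_n-\check\vartheta|\le\hat b/|\log\hat b|$. Let $n\to\infty$, then $b_0\to0$, and use Lemma 1. ∎

### 4.6. Completion of the proofs of Theorems 2 and 3(i)

Work in $\mathcal P(\beta,L)$. Fix $\gamma_0\in(0,1]$ and dyadic $a\le b_*<1$, and consider the event
$$\{\hat a\le a,\ \hat b\le b_*,\ \gamma\ge\gamma_0\}.$$
Below, $o(1)$ denotes a quantity tending to $0$ with $b_*$, uniformly in $a$, in the model and in the sampling scheme.

*Step 1: the coarse estimates.* By Proposition 3 and Lemma 1(a), we have $|\theta_{\hat b}-\vartheta|\le4\hat b$ outside an event of probability $o(1)$.

Given this, Proposition 5(a) with $w=b$, together with (8), bounds the probability that $\hat b=b$ and $|\check\vartheta-\vartheta|>b/|\log b|$ by $O(\gamma_0^{-1}b^{\beta/2}|\log b|)$. The sum over dyadic $b\le b_*$ is $o(1)$. Outside these events, the interval used to define $\widehat\vartheta$ contains $\vartheta$. Hence $|\widehat\vartheta-\vartheta|\le|\bar\vartheta-\vartheta|$.

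*Step 2: the refinement.* Take a dyadic $K\ge(2/\gamma_0)^4$ and put $w_*=Kb_*^2$. Apply Proposition 4 to all dyadic $b\le b_*$, all dyadic $w\in[w_*,b/2]$, and the at most 35 points of $w\mathbb Z$ within $17w$ of $\vartheta$.

Here $\lambda\ge\sqrt K\,(b_*/b)\sqrt{w/w_*}$, and for each $b$ there are $O(|\log b|)$ values of $w$. The error probabilities therefore sum to
$$O(\gamma_0^{-1}K^{-1/8})+o(1).$$

Suppose that none of these errors occurs, that $w\ge\max(w_*,\hat a)$, and that $|\theta_{2w}-\vartheta|\le8w$. All the candidates at scale $w$ then lie within $17w$ of $\vartheta$. The largest multiple of $w$ not exceeding $\vartheta$ is a candidate and is accepted. Every candidate at least $\vartheta+3w/2$ is rejected. By induction,
$$|\theta_w-\vartheta|\le4w\qquad\text{for all dyadic }w\in[\max(w_*,\hat a),\hat b].\tag{9}$$

*Step 3: the case $\hat a<w_*$.* For $w=\min(w_*,\hat b)$, we have $|\theta_w-\vartheta|\le4w$, by (9) or by Step 1. The later refinements move the estimate by at most $9w$ in total. The interpolation moves it by at most $4\hat a\le4w$. Thus $|\bar\vartheta-\vartheta|\le17Kb_*^2$.

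*Step 4: the case $\hat a\ge w_*$.* By (9), we have $|\theta_{\hat a}-\vartheta|\le4\hat a$. Apply Proposition 5(a) with $b=b_*$ to every dyadic $w\le a$ and every $\theta\in w\mathbb Z$ within $4w$ of $\vartheta$. Let $\mathcal E$ be the sum of all the corresponding norms $\|e^\pm\|_*$. Then
$$\mathbb E\mathcal E\lesssim\sum_{w\le a}\Big(w^{1+\beta}+b_*\sqrt{w\log(eb_*/w)}\Big)\lesssim a^{1+\beta}+b_*\sqrt{a\log(eb_*/a)}.$$
The function $\Gamma$ does not depend on $w$, and $\|\Gamma\|_*\ge\gamma_0/2$ outside an event of probability $o(1)$. By (8),
$$|\bar\vartheta-\vartheta|\le\min\{8a,\,4\mathcal E/\gamma_0\}.$$

Under Assumption P, we have $9\hat a\le v_n$ with probability tending to one. We may then restrict the sum to $w\le v_n/9$. Situation (S2) applies to these scales, and the logarithm disappears. For deterministic times, (S2) applies to all scales.

*Step 5: conclusion.* Choose $\gamma_0$ small by Lemma 1, then $K$ large, then $b_*$ small, and apply Markov's inequality to $\mathcal E$. With probability as close to one as desired, the error is at most a constant times $\psi(a,b_*)$, or $\psi_0(a,b_*)$ in the predictable case.

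These choices are uniform over $\mathcal M(a,b)$. Finally, $\psi$ and $\psi_0$ change by bounded factors when their arguments do. Theorems 2 and 3(i) follow. ∎

## 5. Proof of the lower bounds

We prove Theorem 3(ii) by the two-point method [13, Chapter 2]. Suppose that two experiments have lags differing by $u$ and that their laws are within total variation distance $1/2$. Then every estimator errs by at least $u/2$, with probability at least $1/4$, in one of them. It is enough to treat each of the three terms of the rate separately.

Reducing $a$ and $b$ by at most a factor $2$, we assume that $T/a$ and $T/b$ are powers of $2$. We observe $X$ on $a\mathbb Z$, and the observation times of $Y$ will belong to $a\mathbb Z$. We call the intervals $(ia,(i+1)a]$ *cells*. We use the model (1), with $\varrho$ equal or close to $1/2$ and $0\le\vartheta\le b$. For small $b$, the conditions $\vartheta<\delta$ and $\int c^2\ge\kappa$ hold.

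### 5.1. The term $a^{1+\beta}$

Let $u=a^{1+\beta}/(2\pi^2)$. We compare $(\vartheta,\varrho)=(a/2,1/2)$ with
$$\vartheta=\frac a2+u,\qquad \varrho_t=\frac12+\varepsilon\sin\frac{2\pi t}a,\qquad \varepsilon=\frac{\pi u}{a(1+\cos(2\pi u/a))}.$$
We have $\varepsilon\le a^\beta/(2\pi)$, so $|\varrho_t-\varrho_s|\le|t-s|^\beta$. Both models therefore belong to $\mathcal P(\beta,L)$.

In both models, the grid $a\mathbb Z-\vartheta$ cuts each cell into two pieces, and the integral of $\varrho$ over each piece is $a/4$. By (2), the two Gaussian laws of $(X,Y)$ on $a\mathbb Z$ coincide. So do the laws of the data when $Y$ is observed on $b\mathbb Z$.

### 5.2. The term $b^2$

From now on, $\varrho=1/2$. The process $Y$ is observed at times $0=t_0<\dots<t_J=T$ that are independent of $W'$ and have gaps in $[b/4,b]$. Thus $J\lesssim1/b$.

We give the statistician the variables
$$\bar Y_k=\tfrac12W_{t_k-\vartheta}+V_k,\qquad V_k=\tfrac{\sqrt3}2W'(-b-\vartheta,\,t_k-\vartheta),\qquad 0\le k\le J.$$
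They determine $Y_{t_k}=\bar Y_k-\bar Y_0$. Given the times, $V$ is independent of $W$ and is centred Gaussian, with a covariance $\Sigma$ that does not depend on $\vartheta$. With $t_{-1}=-b$ and $v_{-1}=0$,
$$v^\top\Sigma^{-1}v=\frac43\sum_{k=0}^J\frac{(v_k-v_{k-1})^2}{t_k-t_{k-1}}\lesssim\frac{|v|^2}b.\tag{10}$$

Take $t_k=kb$ and reveal the whole path of $W$. The Kullback–Leibler divergence between the lags $0$ and $u$ is $\frac12\mathbb E[d^\top\Sigma^{-1}d]$, where $d_k=\frac12W(t_k-u,t_k)$. By (10), it is $\lesssim u/b^2$. Pinsker's inequality allows us to take for $u$ a small multiple of $b^2$.

### 5.3. The third term

We may assume that $a\ge b^2$, since otherwise this term is at most $b^2$. We take $\vartheta\in[a/8,a/4]$.

For $y\in a\mathbb Z$, let $p(y)=W(y-a,y-a/2)$. Its density is $\varphi(x)=(\pi a)^{-1/2}e^{-x^2/a}$. We consider sampling rules with the following properties:

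- they do not involve $\vartheta$, and they depend only on the variables $p(y)$ and on independent randomization;
- given the times, the $p(y)$ are independent;
- given the times, $p(t_k)$ has a $C^1$ density $f_k$ with finite Fisher information $I_k=\int f_k'^2/f_k$.

*Step 1: a bound in total variation.* Put
$$x_k=W(t_k-a,t_k),\qquad z_k=\tfrac12W_{t_k}-\bar Y_k=\tfrac12W(t_k-\vartheta,t_k)-V_k.$$
The data are a fixed function of the times, of $(x,z)$, and of the increments of $W$ over the other cells. Given the times, these last increments are independent of $(x,z)$, and their law does not depend on $\vartheta$. It is therefore enough to compare the conditional densities $q_\vartheta$ of $(x,z)$.

Let $q(x,z)=\prod_kf_k(x_k)\,\varphi_\Sigma(z)$, where $\varphi_\Sigma$ is the density of $V$. Then $q_\vartheta$ is the convolution of $q$ with a centred Gaussian law under which the pairs $(x_k,z_k)$ are independent, each with covariance
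$$\begin{pmatrix}a/2&\vartheta/2\\ \vartheta/2&\vartheta/4\end{pmatrix}.$$
By the heat equation, $\partial_\vartheta q_\vartheta$ is the convolution of the same Gaussian law with $\mathcal Dq$, where
$$\mathcal D=\sum_k\Big(\tfrac12\partial_{x_k}\partial_{z_k}+\tfrac18\partial_{z_k}^2\Big).$$
Hence $\|q_{\vartheta+u}-q_\vartheta\|_{L^1}\le u\|\mathcal Dq\|_{L^1}$.

The function $\mathcal Dq$ vanishes wherever $q$ does. Elsewhere,
$$\frac{\mathcal Dq}q=-\frac12\sum_k\frac{f_k'}{f_k}(x_k)\,(\Sigma^{-1}z)_k+\frac18\big(|\Sigma^{-1}z|^2-\operatorname{tr}\Sigma^{-1}\big).$$
Under $q$, the scores $(f_k'/f_k)(x_k)$ are centred, mutually independent and independent of $z$. The second moment of $\mathcal Dq/q$ is thus
$$\frac14\sum_kI_k(\Sigma^{-1})_{kk}+\frac1{32}\operatorname{tr}\Sigma^{-2}.$$
Use (10) and the Cauchy–Schwarz inequality, and average over the times. The total variation distance between the lags $\vartheta$ and $\vartheta+u$ is
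$$\lesssim u\Big(b^{-1}\,\mathbb E\sum_kI_k+b^{-3}\Big)^{1/2}.\tag{11}$$

*Step 2: deterministic times.* For $t_k=kb$, we have $I_k=2/a$. Then (11) is $\lesssim u/(b\sqrt a)$, and we may take for $u$ a small multiple of $\min\{a,b\sqrt a\}$. This completes the proof for $\mathcal M_0$. It also completes the proof for $\mathcal M$ when $b/a$ is bounded.

*Step 3: endogenous times.* Let $m=b/(4a)$, and assume that $\log m\ge2\pi$. Put
$$R^2=\frac a2\log m,\qquad f(x)=\frac1R\cos^2\Big(\frac{\pi x}{2R}\Big)1_{\{|x|\le R\}},\qquad \nu=m^{-1/2}.$$
The density $f$ is $C^1$, with Fisher information $\pi^2/R^2$. Moreover,
$$f/\varphi\le R^{-1}\sqrt{\pi a}\,e^{R^2/a}\le1/\nu.$$

Let $J=2T/b$. For $1\le k<J$, examine the times $y=kb/2+ja$ in the order $j=1,\dots,m-1$. Select $y$ with probability $\nu f(p(y))/\varphi(p(y))$, using independent uniform variables known from the start. Let $t_k$ be the first selected time. If none is selected, let $t_k=kb/2+ma$.

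The gaps lie in $[b/4,b]$. The event $\{t_k=y\}$ belongs to $\mathcal F_{y-a/2}\subset\mathcal F_{y-\vartheta}$, so B1 holds.

Conditioning on the times imposes a separate condition on each $p(y)$ and its uniform variable. The $p(y)$ therefore remain independent. We have $f_k=f$ if a time was selected. In the remaining cases, and for $k\in\{0,J\}$, we have $f_k=\varphi$. The probability of no selection is $(1-\nu)^{m-1}\lesssim1/\log m$.

With $\ell=\log(eb/a)$, it follows that
$$\mathbb E\sum_kI_k\lesssim\frac1{ab\log m}+\frac1a\lesssim\frac1{ab\ell}.$$
The last step uses $b\ell\lesssim1$, which holds because $a\ge b^2$. Since $a\ell\le b$, the bound (11) is $\lesssim u/(b\sqrt{a\ell})$. We may take for $u$ a small multiple of $\min\{a,b\sqrt{a\ell}\}$, and Theorem 3(ii) is proved. ∎

## Appendix

### A.1. Proof of Proposition 1

Call a pair $(\vartheta,\varrho)$ in (1) *simple* if, for some $j$, we have $\vartheta\in\Delta_j\mathbb Z$ and $\varrho$ is constant on every interval $[i\Delta_j,(i+1)\Delta_j)$. We construct a sequence of simple pairs, starting from $(0,1/2)$.

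Given a simple pair and a small dyadic $\eta$, choose $n\ge j$ so large that $\varepsilon_n<\eta/4$ and $\Delta_n\le\eta$. Define $\varrho'$ as $\varrho/(1-2\eta)$ on the first $(1/2-\eta)\Delta_n$ of each sampling interval, and as $\varrho/(1+2\eta)$ on the rest. Consider the two simple pairs
$$(\vartheta+\Delta_n/2,\ \varrho)\qquad\text{and}\qquad\big(\vartheta+(1/2+\eta)\Delta_n,\ \varrho'\big).$$
By (2), they give the same law to the $n$th sample. Under one of them, $\vartheta_n^*$ therefore errs by at least $\eta\Delta_n/2$ with probability at least $1/2$. We keep that pair. It is within $O(\eta)$ of the previous one, with $\varrho$ measured in the uniform norm.

For fixed $n$, the sample of increments is a non-degenerate Gaussian vector whose covariance is continuous in $(\vartheta,\varrho)$. Its law is thus continuous in total variation. We repeat the construction with increasing $n$, choosing the successive values of $\eta$ small enough that:

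- the pairs converge to a limit with $0\le\vartheta<\min(\delta,T)$ and $1/4\le\varrho\le3/4$;
- after a step with parameters $(\eta,n)$, all the later steps together move the lag by less than $\eta\Delta_n/4$ and the law of the $n$th sample by less than $1/6$.

The limit pair has the required property along the selected values of $n$. ∎

### A.2. Proof of Proposition 2

Let $R$ be either waiting time, and write $h=h_n$. For $p\ge2$,
$$R_\rho^p=p(p-1)\int_0^\infty u^{p-2}1_{\{R_\rho>u\}}R_{\rho+u}\,du.$$
Conditioning on $\mathcal F_{\rho+u}$ gives $\mathbb E[R_\rho^p\mid\mathcal F_\rho]\le ph\,\mathbb E[R_\rho^{p-1}\mid\mathcal F_\rho]$. Hence $\mathbb E[R_\rho^p\mid\mathcal F_\rho]\le p!\,h^p$. Since $(12!)^{1/12}\le6$, situation (S3) holds with $w=12h$.

The same bound gives $\mathbb Ee^{R_\rho/(2h)}\le2$. A union bound over a grid of step $h$ shows that $\Delta_n=O_{\mathbb P}(h\log(1/h))$. Theorem 2 then yields $\widehat\vartheta_n-\vartheta=o_{\mathbb P}(h)$ on $\mathcal A$.

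Therefore, on $\mathcal A$ and up to an event of vanishing probability, $\theta$ is one of the at most nine points of $w\mathbb Z$ within $4w$ of $\vartheta$. Proposition 5(a) and (8) conclude the proof. ∎

### A.3. Proof of Lemma 1

The convergence $\epsilon(h)\to0$ follows from the continuity of the paths and the continuity of translations in $L^1$.

Let $F(r)=\int_0^r\mu_tc_{\tilde t}\,dt$ and $c^h(t)=h^{-1}\int_0^hc_{\tilde t+u}\,du$. Then $F(0)=0$, $c^h(T)=0$, and $c^h$ is $2L/h$-Lipschitz. Integration by parts gives
$$\frac{2L}h\|F\|_*\ge\int_0^T\mu_tc_{\tilde t}\,c^h(t)\,dt\ge\frac12\int c^2-\frac{3L}2\omega(h).\tag{12}$$
Taking $h$ small shows that $\gamma>0$ on $\mathcal A$.

(a) In $\mathcal P(\beta,L)$, the function $d(v)=\int|c_{s+v}-c_s|\,ds$ satisfies $\mathbb Ed(v)\lesssim v^\beta$ for $0\le v\le2$. For $0\le u\le h$, average the inequality $d(u)\le d(v)+d(v-u)$ over $v\in[h,2h]$. This gives $\omega(h)\le2h^{-1}\int_0^{2h}d(v)\,dv$, so $\mathbb E\omega(h)\lesssim h^\beta$.

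By BDG and Kolmogorov's criterion, the expected moduli of continuity of $M$ and $Y$ are $\lesssim h^{1/3}$. This proves the bound on $\mathbb E\epsilon(h)$. The uniform statement on $\gamma$ follows from (12) and Markov's inequality.

(b) For any $y>0$, the first integral is at most
$$2y+\int_0^T\mathbb P(\rho_t-\tilde t>y)\,dt\le2y+T(h/y)^4.$$
Take $y=h^{4/5}$. For the second integral, we may assume that $h\le1$. Comparing $\rho_t$ with $\rho_t\wedge(\tilde t+\sqrt h)$ gives
$$\mathbb E|c^*_{\rho_t}-c^*_{\tilde t}|\le Lh^{\beta/2}+2Lh^2.$$
The first estimate accounts for the boundary of $D$. ∎

### A.4. Proof of Lemma 2

(a) Consider the martingales $M(\rho\wedge s,\rho'\wedge s)$ and $N(\varsigma\wedge s,\varsigma'\wedge s)$. Their product minus their bracket is a uniformly integrable martingale. It vanishes up to time $\rho\vee\varsigma$, and its terminal value is $\Pi$. Optional stopping gives the first claim.

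The moment bound follows from BDG, the Cauchy–Schwarz inequality, and the fact that the signal is at most $L\sqrt{(\rho'-\rho)(\varsigma'-\varsigma)}$ in absolute value.

(b) For $t<t'$, the variable $\zeta_t1_{\{\rho_t\le t'+x\}}$ is $\mathcal F_{t'+x}$-measurable, and hence orthogonal to $\zeta_{t'}$. Therefore
$$|\mathbb E\zeta_t\zeta_{t'}|\le\sup_s\|\zeta_s\|_4^2\;\mathbb P(\rho_t>t'+x)^{1/2}\le\sup_s\|\zeta_s\|_4^2\;\min\Big\{1,\frac{h^2}{(t'-t)^2}\Big\}.$$
Integration over $(t,t')$ gives the $L^2$ bound.

If $\rho_t\le t+x+h$, write
$$\int_0^r\zeta_t\,dt=\int_0^h\sum_{k\ge0}\zeta_{u+kh}1_{\{u+kh\le r\}}\,du.$$
For each $u$, the sum consists of at most $T/h+1$ martingale differences. The inequalities of Burkholder and Minkowski give the $L^4$ bound. ∎

### A.5. Proof of Lemma 3

In (S1) and (S2), we have $0\le\sigma-s_0\le9w$. In (S2), apply BDG on $[\sigma-9w,\sigma]$.

In (S1), the interval $[s_0,\sigma]$ lies in one of $O(b/w)$ deterministic intervals of length $18w$. By the exponential inequality for continuous martingales, the oscillation of $M$ on each of them is sub-Gaussian with variance parameter $O(w)$. The largest of these oscillations has $L^8$ norm $\lesssim\sqrt{w\log(eb/w)}$.

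In (S3), put $\Lambda=\max(\sigma-\tilde t,\ \tilde t-s_0)/w$. If $\tilde t-s_0>jw$ with $j\ge16$, then $X$ is not observed in $[\tilde t-jw,\tilde t-8w]$. In that case $R^X_{\tilde t-jw}>jw/2$. Since also $\sigma-\tilde t=R^Y_{\tilde t}$, we obtain $\mathbb P(\Lambda>j)\lesssim j^{-12}$. This gives $\|\sigma-s_0\|_8\lesssim w$.

Finally, split according to $\Lambda\le1$ or $2^{k-1}<\Lambda\le2^k$. Apply the Cauchy–Schwarz inequality, and BDG on $[\tilde t-2^kw,\tilde t+2^kw]$. We get
$$\|M(s_0,\sigma)\|_8\lesssim\sum_{k\ge0}2^{-12k/16}\sqrt{2^kw}\lesssim\sqrt w.\qquad∎$$
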